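\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\addtokomafont{disposition}{\rmfamily}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\newtheorem{constr}[theo]{Construction}
\newtheorem{nota}[theo]{Notation}
\newtheorem{outl}[theo]{Outlook}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caE}{\mathcal{E}}
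\newcommand{\tV}{\tilde{V}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\bH}{\bar{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}

\title{Vertical configuration spaces:\\stable splitting and optimal stability ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over every field, all linear ranges in which the unordered vertical
configuration spaces of clusters in $\R^p\times\R^q$ are homologically stable. In
particular we find the optimal slope and the optimal constant term. We also show that
these spaces form a free $E_{p+q}$-algebra, stably if $q=1$ and rationally for all $q$.
For $q=1$ this calculates their integral homology and proves a conjecture of Bianchi and
Kranhold.\par\medskip
\textbf{Key words.} Configuration spaces, clusters, homological stability, stable splitting.\\
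\textbf{2020 MSC.} Primary 55R80; secondary 55P48, 55S12, 20F36.
\end{abstract}

\section{Introduction}

Let $p\ge0$ and $q\ge1$ be integers with $d\coloneqq p+q\ge2$. A \emph{vertical cluster}
is a non-empty finite subset of $\R^d=\R^p\times\R^q$ that lies in a single fibre of the
projection to $\R^p$. For $p=0$ the last condition is empty, while for $q=1$ the points
have to lie on a vertical line.

\begin{defi}
For a tuple $K=(k_1,\dots,k_r)$ of positive integers, $V_K=V_K(\R^{p,q})$ is the space of
unordered collections of $r$ disjoint vertical clusters of sizes $k_1,\dots,k_r$.
Numbering the clusters and their points gives a regular covering $\tV_K\to V_K$. We write
$V^k_r$ for $V_K$ if all $r$ sizes equal $k$, and we put $V^k\coloneqq\coprod_rV^k_r$ and
$V\coloneqq\coprod_KV_K$, where $K$ is taken up to order.
\end{defi}

Bianchi and Kranhold \cite{BK} calculated the cohomology of $\tV_K$. Completing work of
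Tran \cite{Tran}, Palmer \cite{Palmer} and Latifi \cite{Latifi}, they also proved that
adding a cluster induces an isomorphism $H_m(V^k_r)\to H_m(V^k_{r+1})$ for $m\le\frac r2$.
This leads to the following questions.
\begin{enumerate}
\item What is the best possible range? The only improvement known to us is due to Baron,
Pal, Wang, Wilson and Yang \cite{BPWWY}, who obtain the slope $\frac{q-1}2$ for rational
coefficients and $q\ge2$.
\item What are the groups $H_m(V_K)$? For $q=1$, Bianchi and Kranhold conjecture that the
spectral sequence of their dexterity filtration collapses without extension problems
\cite[Outl.\,4.22]{BK}. Kranhold \cite{Kranhold} obtained the predicted answer in the
limit $r\to\infty$, by calculating an iterated bar construction.
\item Is the $E_d$-algebra $V$ free in a suitable sense? For $k=1$, the algebra $V^k$ is
free on a point.
\end{enumerate}

\paragraph{Results}
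Our main result, Theorem \ref{theo:stab}, lists all pairs $(\lambda,c)$ such that
$V^k_{r-1}\to V^k_r$ is a homology isomorphism in degrees $m<\lambda r-c$, for any $k\ge2$
and any field of coefficients. Put $a\coloneqq d-1$ and $b\coloneqq q-1$. In
characteristic $0$, the largest possible slope $\lambda$ is
\begin{equation}\label{eq:s0}
\sigma_0\coloneqq\begin{cases}
\min\{\frac{a+b}2,\frac{2a}3\}&\text{for $p$ even and $q$ odd},\\[2pt]
\min\{\frac{a+2b}2,\frac{2a}3\}&\text{for $p$ odd and $q$ even},\\[2pt]
\min\{\frac{2a+b}3,\frac{4a}5\}&\text{for $p$ and $q$ odd},\\[2pt]
\min\{\frac{a+b}2,\frac{4a}5\}&\text{for $p$ and $q$ even},
\end{cases}
\end{equation}
and in characteristic $\ell>0$ it is
\begin{equation}\label{eq:sl}
\sigma_\ell\coloneqq\begin{cases}
\frac12&\text{for $\ell=2$},\\[2pt]
\min\{\sigma_0,1-\frac1\ell\}&\text{for $\ell$ odd and $d=2$},\\[2pt]
\min\{\sigma_0,2-\frac2\ell-\frac2{\ell^2}\}&\text{for $\ell$ odd and $d\ge3$}.
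\end{cases}
\end{equation}
Thus the slope $\frac12$ is optimal at the prime $2$ and at no other prime. For example,
the subgroups of the braid groups studied in \cite{Tran}, which correspond to
$(p,q)=(0,2)$, are rationally stable with slope exactly $\frac45$.

We answer the second and third question for $q=1$ by showing that $\Sigma^\infty_+V$ is a
free $E_d$-algebra on a wedge of spheres, compatibly with the dexterity filtration
(Theorem \ref{theo:split}). This proves the conjecture. For $q\ge2$ we calculate the
rational homology, and we show that freeness holds rationally but fails integrally
(Theorem \ref{theo:rat}). We do not calculate all of the torsion for $q\ge2$.

\paragraph{Outline}
Section \ref{sec:prelim} sets up the algebraic structure and collects the results that we
quote. Section \ref{sec:ordered} describes $H_*(\tV_K)$ as a representation of the deck
group. Section \ref{sec:unordered} contains the freeness theorems, and Section
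\ref{sec:stab} the stability theorem.

\section{Preliminaries}\label{sec:prelim}

Homology is integral unless stated otherwise. We write $\tC_T(\R^n)$ for the space of
injections $T\to\R^n$, and $C(\R^n)=\coprod_rC_r(\R^n)$ for the unordered configuration
spaces.

\begin{nota}[Tables]
A \emph{table} is a finite set $T$ partitioned into non-empty subsets, its
\emph{clusters}. We write $r=r(T)$ for the number of clusters and $G_T$ for the
automorphism group. The character $\sgn$ of $G_T$ is the sign of the induced permutation
of the clusters. Let $\tV(T)$ be the space of injections $T\to\R^p\times\R^q$ whose first
component is constant on each cluster. If $K$ lists the cluster sizes, then
$\tV(T)=\tV_K$ and $\tV(T)/G_T=V_K$. The spaces $V_K$ are connected, and so is $\tV(T)$
if $q\ge2$ \cite[§2]{BK}.

A \emph{grouping} of $T$ is a partition $\pi$ of $T$ whose blocks are unions of clusters;
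the blocks are again tables. Groupings form a lattice under refinement. For
$T\ne\varnothing$, its largest element $\hat1$ has a single block.
\end{nota}

\begin{constr}
Identify $\R$ with $(0,1)$, and let $\scC_d$ be the operad of little $d$-cubes. For a
grouping $\pi$ of $T$, insertion into cubes and restriction to blocks give maps
\[\theta_\pi\colon\scC_d(\pi)\times\prod_{B\in\pi}\tV(B)\to\tV(T),\qquad
\Delta_\pi\colon\tV(T)\to\prod_{B\in\pi}\tV(B).\]
The map $\Delta_\pi$ is an open embedding. Fixing a point of the connected space
$\scC_d(\pi)$ in $\theta_\pi$ gives a \emph{product} $\mu_\pi$, well defined up to
homotopy. The maps $\theta_\pi$ make $V$ an $E_d$-algebra. If $x\in H_0(V^k_1)$ is the
class of a point, then adding a cluster of size $k$ induces multiplication by $x$.
\end{constr}

\begin{rem}[The ordered spaces]\label{rem:ray}
We recall \cite[Thm.\,3.7 and Lem.\,3.14]{BK}. Order $T$ so that the clusters are
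intervals. A \emph{ray partition} $\caQ$ is a partition of $T$ into \emph{rays}, each with
a new total order that starts with its smallest element. There are $|T|!$ of them. The
\emph{agility} of $\caQ$ is the number of blocks of the finest grouping in which no ray is
cut. The group $H^*(\tV(T))$ is free on classes $u_\caQ$, and if $\caQ$ has $l$ rays and
agility $j$, then
\[|u_\caQ|=p(r-j)+b(|T|-l).\]
For $q\ge2$, the class $u_\caQ$ is Poincar\'e dual to the closed submanifold $H_\caQ$ of
those configurations in which each ray lies, in its prescribed order, on a line parallel
to the last axis.

The space $\tV(T)$ is the complement of a linear subspace arrangement whose intersection
lattice is the partition lattice of $T$. The link of such an arrangement is a wedge of
suspensions of open intervals of the lattice \cite{ZZ}, hence here a wedge of spheres. By
Spanier--Whitehead duality, $\Sigma^\infty_+\tV(T)$ is a wedge of spheres as well.
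\end{rem}

\begin{rem}[Free algebras]\label{rem:free}
The free $E_d$-algebra on a spectrum $X$ is
$\mathbf F_d(X)=\bigvee_j(\scC_d(j)_+\wedge X^{\wedge j})_{h\frS_j}$. Suppose that for each
isomorphism class of non-empty tables we are given a spectrum $X(T)$ with a Borel
$G_T$-action and an equivariant map $X(T)\to\Sigma^\infty_+\tV(T)$. The maps $\theta_\pi$
then yield equivariant maps
\[\tilde\Phi\colon\bigvee_\pi\scC_d(\pi)_+\wedge\bigwedge_{B\in\pi}X(B)\to\Sigma^\infty_+\tV(T).\]
Taking homotopy orbits and summing over all isomorphism classes gives the map of
$E_d$-algebras $\Phi\colon\mathbf F_d(\bigvee_{[T]}X(T)_{hG_T})\to\Sigma^\infty_+V$. If each
$\tilde\Phi$ is an equivalence of underlying spectra, then $\Phi$ is an equivalence.
\end{rem}

\begin{rem}[Homology operations]\label{rem:clm}
We use the following calculations from \cite[Thm.\,I.4.1 and Ch.\,III]{CLM}. The class of
a single particle is denoted by $x_0$, and the weight of a class counts particles.
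\begin{enumerate}
\item For $q\ge2$, the group $H_*(\tC_T(\R^q))$ is the multilinear part of the free
Poisson algebra on generators of degree $0$ indexed by $T$, with a bracket of degree $b$.
It is the direct sum, over all partitions $\rho$ of $T$, of the groups $\Lie(\rho)$
spanned by products of one Lie word for each block. The group $\Lie(\rho)$ lies in degree
$b(|T|-|\rho|)$.
\item Let $Y$ be a vector space over $\F_\ell$ graded by weight and by non-negative degree.
Then $\bigoplus_jH_*(\frS_j;Y^{\otimes j})$ is a free graded-commutative algebra, which for
$\ell=2$ means a polynomial algebra. Its generators are a basis of $Y$ and certain iterated
Dyer--Lashof operations on this basis. Each operation that occurs multiplies the weight by
$\ell$ and changes the degree by
\begin{equation}\label{eq:op}
m\longmapsto\ell m+i(\ell-1)-\varepsilon,\qquad i\ge1,
\end{equation}
and it is determined by $(i,\varepsilon)$. Here $\varepsilon=0$ for $\ell=2$. For odd $\ell$
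we have $\varepsilon\in\{0,1\}$ and $i\equiv m\bmod2$. Over $\Q$ the same holds with no
operations.
\item The generators of $\bigoplus_rH_*(\frS_r;\F_2)$ include $x_0$ and the class $Q^1x_0$
of weight $2$ and degree $1$, which lifts to $C(\R^2)$. For odd $\ell$, the generators of
$\bigoplus_rH_*(\frS_r;\F_\ell)$ include $x_0$, $\beta Q^1x_0$ and
$\beta Q^{\ell-1}\beta Q^1x_0$. The last two have weight and degree $(\ell,2\ell-3)$ and
$(\ell^2,2\ell^2-2\ell-2)$, and they lift to $C(\R^3)$.
\item For odd $\ell$, the algebra $H_*(C(\R^2);\F_\ell)$ is free graded-commutative on
$x_0$, on $\xi^i[x_0,x_0]$ for $i\ge0$, and on $\beta\xi^i[x_0,x_0]$ for $i\ge1$. Here
$\xi$ is Cohen's top operation, and $\xi^i[x_0,x_0]$ has weight $2\ell^i$ and degree
$2\ell^i-1$. In particular this algebra vanishes in degree $2$.
\end{enumerate}
\end{rem}

\section{The homology of \texorpdfstring{$\tV_K(\R^{p,q})$}{the ordered spaces} as a representation}
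\label{sec:ordered}

The classes $u_\caQ$ depend on an order of $T$, so they do not exhibit the action of $G_T$.
In this section we give an equivariant description.

\begin{defi}
For a non-empty table $T$, let $L(T)\subseteq H_*(\tV(T))$ be the intersection of the
kernels of all $(\Delta_\pi)_*$ with $\pi\ne\hat1$.

For a partition $\rho$ of $T$, consider the bipartite graph whose vertices are the clusters
and the blocks of $\rho$, and in which each element of $T$ is an edge joining its cluster
to its block. We call $\rho$ \emph{connected} if this graph is connected. Its \emph{genus}
is then the first Betti number $g(\rho)=|T|-|\rho|-r+1\ge0$ of the graph.
\end{defi}

\begin{theo}\label{theo:ord}
Let $T$ be a non-empty table with $r$ clusters.
\begin{enumerate}
\item The products $\mu_\pi$ induce a $G_T$-equivariant isomorphism
\[\bigoplus_\pi\bigotimes_{B\in\pi}L(B)\longrightarrow H_*(\tV(T)).\]
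\item The group $L(T)$ is free abelian and lies in degrees $\ge a(r-1)$. For $q=1$ it is
concentrated in degree $a(r-1)$.
\item For $q\ge2$ there is an equivariant isomorphism
$L(T)\cong\bigoplus_{\rho\text{ connected}}\Lie(\rho)\otimes\sgn^p$, where the summand of
$\rho$ is placed in degree $a(r-1)+b\,g(\rho)$.
\end{enumerate}
\end{theo}

Part 1 is an instance of the structure theorem for bicommutative Hopf monoids in species,
see \cite{AM13}; we include the short argument. In characteristic $0$, representations on
the cohomology of arrangement complements are described in general by Sundaram and Welker
\cite{SW}.

\begin{proof}
\emph{Part 1.} The restriction of a product to a union of clusters is a product of
restrictions. Hence $\Delta_\pi\mu_\pi\simeq\id$, and the operators
$\epsilon_\pi\coloneqq(\mu_\pi\Delta_\pi)_*$ satisfy
$\epsilon_\pi\epsilon_{\pi'}=\epsilon_{\pi\wedge\pi'}$ and $\epsilon_{\hat1}=\id$. Split
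$H_*(\tV(T))$ into the simultaneous eigenspaces of these commuting idempotents. On a
non-zero eigenspace, the groupings that act as the identity are exactly those above some
$\pi$. This eigenspace consists of the classes that are fixed by $\epsilon_\pi$ and killed
by all $\epsilon_{\pi'}$ with $\pi'<\pi$. Now $\mu_\pi$ identifies
$\bigotimes_BH_*(\tV(B))$ with the image of $\epsilon_\pi$, and it identifies
$\bigotimes_B\epsilon_{\pi'|B}$ with $\epsilon_{\pi'}$ for $\pi'\le\pi$. So the eigenspace
is the isomorphic image of $\bigotimes_BL(B)$.

\emph{Part 2.} A ray partition is the same as a grouping together with a ray partition of
agility $1$ of each block, and the degrees add up. Comparing with part 1, we see by
induction on $r$ that the Poincar\'e polynomial of $L(T)$ counts the ray partitions of
agility $1$. Their degrees are $p(r-1)+b(|T|-l)$, and $|T|-l\ge r-1$ as the underlying
partitions are connected.

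\emph{Part 3.} First let $p=0$, so that $\tV(T)=\tC_T(\R^q)$. If $\rho$ refines $\pi$, then
$\Lie(\rho)$ lies in the image of $\mu_\pi$ and is fixed by $\epsilon_\pi$. Otherwise
$\Delta_\pi$ kills $\Lie(\rho)$. Indeed, $\Lie(\rho)$ comes from
$\prod_{R\in\rho}\tC_R(\R^q)$, and on this space $\Delta_\pi$ factors up to homotopy through
$\prod_{R,B}\tC_{R\cap B}(\R^q)$, which has no homology in degree $b(|T|-|\rho|)$. Hence
$L(T)$ is the sum of the $\Lie(\rho)$ for connected $\rho$.

Now let $p\ge1$, and mark the objects belonging to $\R^{0,q}$ by a superscript $0$. The
group $L(T)$ is dual to $H^*(\tV(T))/D$, where $D$ is the sum of the images of all
$\Delta_\pi^*$ with $\pi\ne\hat1$. If $\pi$ cuts no ray of $\caQ$, then
$H_\caQ=\Delta_\pi^{-1}(\prod_BH_{\caQ|B})$. By the K\"unneth theorem, $D$ is therefore
spanned by the $u_\caQ$ of agility at least $2$.

Consider the closed embedding $\iota\colon\R^p\times\tV^0(T)\to\tV(T)$ of those
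configurations in which all clusters have the same $\R^p$-coordinate. Its normal bundle is
trivial with fibre $(\R^p)^r/\R^p$. Thus the Gysin map
$\iota_!\colon H^*(\tV^0(T))\to H^{*+p(r-1)}(\tV(T))$ is equivariant up to the character
$\sgn^p$. The embedding $\iota$ is the restriction, along the open embeddings
$\Delta_\pi$, of the analogous embedding $\R^p\times\prod_B\tV^0(B)\to\prod_B\tV(B)$. It
follows that $\iota_!(D^0)\subseteq D$. If $\caQ$ has agility $1$, then
$H_\caQ=\iota(\R^p\times H^0_\caQ)$, so $\iota_!u^0_\caQ=\pm u_\caQ$. Hence $\iota_!$
induces an isomorphism of the quotients by $D^0$ and $D$, and we dualise.
\end{proof}

\begin{lem}\label{lem:torsionfree}
Let $N\subseteq G_T$ be the subgroup that maps each cluster to itself. The
$N$-coinvariants of $L(T)$ in degree $a(r-1)$ form a free abelian group.
\end{lem}
\begin{proof}
For $q=1$, the group $N$ freely permutes the path components of $\tV(T)$. So
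$H_*(\tV(T))_N$ is the homology of one component, which is free, and $L(T)_N$ is a summand
of it. For $q\ge2$, only partitions $\rho$ of genus $0$ contribute. An element of $N$ that
fixes $\rho$ is an automorphism of a tree fixing all cluster vertices. It can only move
singleton blocks, so it acts trivially on $\Lie(\rho)$. The coinvariants are thus a sum of
groups $\Lie(\rho)$, one for each orbit.
\end{proof}

\section{The homology of \texorpdfstring{$V_K(\R^{p,q})$}{the unordered spaces}}
\label{sec:unordered}

\subsection{Setting and results}

\begin{defi}
A total order on a non-empty table $T$ is \emph{irreducible} if no proper non-empty initial
segment is a union of clusters. The group $G_T$ acts freely on the set $\Irr(T)$ of these
orders. Let $\bE\coloneqq\coprod_{[T]}\Irr(T)/G_T$, and let $w(e)$ be the number of
clusters of $e\in\bE$. These are the irreducible partitions of \cite{BK}, called
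entanglement types in \cite{Kranhold}.

For a finitely supported family $\alpha=(\alpha_e)_{e\in\bE}$ of non-negative integers, let
$K(\alpha)$ list the cluster sizes of all $e$, each taken $\alpha_e$ times. We put
$|\alpha|\coloneqq\sum_e\alpha_e$, $s(\alpha)\coloneqq\sum_e\alpha_e(w(e)-1)$,
$\frS(\alpha)\coloneqq\prod_e\frS_{\alpha_e}$ and
\[D_\alpha\coloneqq\Sigma^\infty\,\tC_{|\alpha|}(\R^{p+1})_+\wedge_{\frS(\alpha)}
\bigwedge_e\bigl(S^{p(w(e)-1)}\bigr)^{\wedge\alpha_e}.\]
\end{defi}

\begin{defi}[\cite{BK}]
Let $q=1$. Two clusters of a configuration $Z\in\tV(T)$ are \emph{entangled} if their
convex hulls meet. This relation generates a grouping $\pi(Z)$. The \emph{dexterity
filtration} consists of the open subsets $\tF_s\coloneqq\{Z:|\pi(Z)|\ge r-s\}$ of $\tV(T)$
and their images $F_sV_K$ in $V_K$.
\end{defi}

\begin{theo}\label{theo:split}
For $q=1$ there is an equivalence of $E_{p+1}$-algebras
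\[\mathbf F_{p+1}\Bigl(\bigvee_{e\in\bE}S^{p(w(e)-1)}\Bigr)\simeq\Sigma^\infty_+V.\]
It restricts to equivalences
$\bigvee_{K(\alpha)=K,\,s(\alpha)\le s}D_\alpha\simeq\Sigma^\infty_+F_sV_K$, compatible with
the inclusions in $s$. In particular the spectral sequence of the dexterity filtration
collapses on its first page, all extensions are trivial, and
\[H_m(V_K)\cong\bigoplus_{K(\alpha)=K}
H_{m-p\,s(\alpha)}\bigl(\tC_{|\alpha|}(\R^{p+1})/\frS(\alpha);\mathcal O_\alpha\bigr),\]
where $\mathcal O_\alpha$ is given by the character $\prod_e\sgn^{p(w(e)-1)}$ of
$\frS(\alpha)$.
\end{theo}

For $K=(k,\dots,k)$, the last sentence is the conjecture of \cite[Outl.\,4.22]{BK}. The
generating spheres are those suggested by the insertion map of \cite{BK} and by the bar
construction in \cite{Kranhold}. The new point is that they can be realised by stable maps
into $V$ itself, before any stabilisation in $r$. A combinatorial relative of this
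freeness is the theorem of Aguiar and Mahajan on Hadamard products \cite{AM14}.

\begin{theo}\label{theo:rat}
Let $q$ be arbitrary.
\begin{enumerate}
\item The ring $H_*(V;\Q)$ is the free graded-commutative algebra on
\[P\coloneqq\bigoplus_{[T]}(L(T)\otimes\Q)_{G_T}.\]
\item The rationalisation of $\Sigma^\infty_+V$ is a free $E_d$-algebra.
\item Let $q\ge2$, and let $\ell$ be a prime dividing $k$. Then the chains on $V^k$ with
coefficients in $\F_\ell$, graded by the number of clusters, are not a free $E_d$-algebra
on a graded complex.
\end{enumerate}
\end{theo}

\subsection{The splitting for \texorpdfstring{$q=1$}{q=1}}

Let $q=1$. Each block of $\pi(Z)$ lies on a vertical line, and the last coordinate orders
it irreducibly. For a grouping $\pi$ and a family $\mathbf e=(e_B)\in\prod_B\Irr(B)$, let
$S_{\pi,\mathbf e}\subseteq\tV(T)$ be the set of configurations with these data. For
$\pi=\hat1$ we obtain closed convex subsets $S_e$ of codimension $p(r-1)$. By the Thom
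isomorphism,
\[M(T)\coloneqq H_*\Bigl(\tV(T),\tV(T)\smallsetminus\bigcup_eS_e\Bigr)\]
is concentrated in degree $p(r-1)$ and has a basis indexed by $\Irr(T)$, which $G_T$
permutes up to sign. We first state two lemmata and deduce the theorem from them.

\begin{lem}\label{lem:strata}
If $|\pi|=r-s$, then $\theta_\pi$ takes values in $\tF_s$. These maps induce an isomorphism
\[\bigoplus_{|\pi|=r-s}H_*(\scC_d(\pi))\otimes\bigotimes_{B\in\pi}M(B)
\longrightarrow H_*(\tF_s,\tF_{s-1}).\]
\end{lem}

\begin{lem}\label{lem:spherical}
The composite $\pi_*(\Sigma^\infty_+\tV(T))\to H_*(\tV(T))\to M(T)$ is surjective.
\end{lem}

\begin{proof}[Proof of Theorem \ref{theo:split}]
Put $X(T)\coloneqq\Sigma^\infty\Irr(T)_+\wedge S^{p(r-1)}$. For one order $e$ in each
$G_T$-orbit, Lemma \ref{lem:spherical} provides a stable map
$S^{p(r-1)}\to\Sigma^\infty_+\tV(T)$ that represents the corresponding basis element of
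$M(T)$. As the action on $\Irr(T)$ is free, these maps extend to an equivariant map
$X(T)\to\Sigma^\infty_+\tV(T)$. It induces an isomorphism $H_*(X(T))\to M(T)$.

Consider the map $\tilde\Phi$ of Remark \ref{rem:free}. By Lemma \ref{lem:strata}, it sends
the summands with $|\pi|\ge r-s$ to $\Sigma^\infty_+\tF_s$, and it is a homology isomorphism
on all filtration quotients. The filtration is finite and all spectra are connective, so
$\tilde\Phi$ is an equivalence on each filtration level. Now take homotopy orbits. The
$G_T$-orbits of pairs $(\pi,\mathbf e)$ correspond to the families $\alpha$ with
$K(\alpha)=K$. The orbit $\alpha$ has stabiliser $\frS(\alpha)$, satisfies
$s(\alpha)=r-|\pi|$, and contributes $D_\alpha$. This gives the stated equivalences. The
formula for the homology is the Thom isomorphism for $D_\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:strata}]
The stratum $\tF_s\smallsetminus\tF_{s-1}$ is the disjoint union of the $S_{\pi,\mathbf e}$
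with $|\pi|=r-s$. Each of them is a closed submanifold of $\tF_s$, compare
\cite[Lem.\,4.7]{BK}. It is locally cut out by the $ps$ independent linear equations which
say that clusters in the same block have the same $\R^p$-coordinate. These equations
trivialise its normal bundle.

Clusters in different little cubes are never entangled, and insertion into a cube does not
change which clusters are entangled. Hence $\theta_\pi$ lands in $\tF_s$, and the preimage
of the stratum is the union of the subspaces $\scC_d(\pi)\times\prod_BS_{e_B}$. A little
cube rescales each coordinate by a positive factor, so $\theta_\pi$ induces isomorphisms on
the fibres of the normal bundles. By the Thom isomorphism and the K\"unneth theorem, it
remains to show that $\scC_d(\pi)\times\prod_BS_{e_B}\to S_{\pi,\mathbf e}$ is a homotopy
equivalence.

Record the lowest point of each block. This defines a map
$S_{\pi,\mathbf e}\to\tC_\pi(\R^d)$. Using the heights of the other points as coordinates,
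$S_{\pi,\mathbf e}$ is an open subset of $\tC_\pi(\R^d)\times\R^{|T|-|\pi|}$ with non-empty
convex fibres, so this map is a homotopy equivalence. Its composite with $\theta_\pi$ is
homotopic to the map that records the centres of the cubes. The latter is a homotopy
equivalence as the $S_{e_B}$ are convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spherical}]
By Lemma \ref{lem:strata}, the first page of the spectral sequence of $\tF_\bullet$ is free
abelian of total rank $\sum_\pi|\pi|!\prod_B|\Irr(B)|$. This number is $|T|!$, since each
total order on $T$ is uniquely a concatenation of irreducible ones. By Remark
\ref{rem:ray}, the abutment also has rank $|T|!$. So all differentials vanish rationally,
and hence, page by page, integrally. In particular the edge map
$H_*(\tV(T))\to H_*(\tF_{r-1},\tF_{r-2})=M(T)$ is surjective. The stable Hurewicz map is
surjective because $\Sigma^\infty_+\tV(T)$ is a wedge of spheres.
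\end{proof}

\subsection{Freeness for general \texorpdfstring{$q$}{q}}

\begin{proof}[Proof of Theorem \ref{theo:rat}]
Part 1 follows by taking rational coinvariants in Theorem \ref{theo:ord}.

\emph{Part 2.} We use rational coefficients. Call a class in $H_*(\tV(T))$
\emph{composite} if it lies in the sum of the images of the $\theta_\pi$ with
$\pi\ne\hat1$. Choose a $G_T$-invariant complement $W(T)$ of the composite classes. By
Maschke's theorem, its inclusion is realised by an equivariant map of rational spectra. By
Remark \ref{rem:free}, it suffices to show that
\[\bigoplus_\pi H_*(\scC_d(\pi))\otimes\bigotimes_{B\in\pi}W(B)\longrightarrow H_*(\tV(T))\]
is bijective. It is surjective by induction on $r$ and associativity of the operad action.

For each $\pi$, choose one element in each block. Together with $\Delta_\pi$, this gives a
map $\tV(T)\to\tC_\pi(\R^d)\times\prod_B\tV(B)$. Projecting each $H_*(\tV(B))$ to $W(B)$,
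we obtain
\[\nabla_\pi\colon H_*(\tV(T))\to H_*(\scC_d(\pi))\otimes\bigotimes_{B\in\pi}W(B).\]
On the summand of $\pi$, the composite $\nabla_\pi\theta_\pi$ is the identity. If
$\pi\not\le\pi'$, then some block $B$ of $\pi$ meets at least two blocks of $\pi'$. The
map $\theta_{\pi'}$ followed by restriction to $B$ then factors through $\theta_{\pi'|B}$,
so it induces the zero map to $W(B)$. In homology, a map into a product is the iterated
diagonal followed by the tensor product of its components. Hence
$\nabla_\pi\theta_{\pi'}=0$. The matrix $(\nabla_\pi\theta_{\pi'})$ is thus unitriangular,
which proves injectivity.

\emph{Part 3.} Let $T$ have one cluster of size $1$ and one of size $k$. Let
$\gamma\in H_{d-1}(\tV(T))$ be the Browder bracket of the point classes of the two clusters.
It lies in $L(T)$, and it is $\frS_k$-invariant because the spaces of single clusters are
connected for $q\ge2$. By Theorem \ref{theo:ord}, the degree $d-1$ part of $L(T)$ is the
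permutation module $\Z^k$. So the image of $\gamma$ in $H_{d-1}(V_{(1,k)})$ is divisible by
$k$.

Replacing the singleton by a small copy of a given cluster defines a map
$V_{(1,k)}\times V^k_1\to V^k_2$, which sends $\gamma\otimes v$ to $\pm[v,x]$. Therefore
$[v,x]=0$ for all $v\in H_*(V^k_1;\F_\ell)$. As $\ell\le k$, the space
$V^k_1\simeq C_k(\R^q)$ has a non-zero class $v$ of positive degree, see Remark
\ref{rem:clm}. In a free algebra, $x$ and $v$ would be independent generators. Then
$H_*(\scC_d(2))\otimes v\otimes x$ would be a summand of the homology, and $[v,x]$ would be
non-zero.
\end{proof}

\section{Homological stability}\label{sec:stab}

\subsection{Setting and results}

Fix $k\ge2$ and a possibly empty tuple $K$ in which $k$ does not occur. We write
$V_r\coloneqq V_{(K,k,\dots,k)}$, with $r$ entries $k$, and $V_{-1}\coloneqq\varnothing$.
The \emph{weight} of a class is its number of clusters of size $k$. Let $\F$ be a field of
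characteristic $\ell\ge0$; we may assume that it is a prime field.

\begin{defi}
Let $P_w\subseteq P$ be the summand of the table that consists of $w$ clusters of size $k$,
and let $n_{w,m}$ be its dimension in degree $m$. With $t_+\coloneqq\max\{t,0\}$, we put
\[c_\ell(\lambda)\coloneqq\sum_{w=1}^4\ \sum_{m\text{ odd}}n_{w,m}\,(\lambda w-m)_+
+\begin{cases}(\lambda\ell-2\ell+3)_+&\text{for $\ell$ odd},\\0&\text{for $\ell\in\{0,2\}$}.\end{cases}\]
\end{defi}

The numbers $n_{w,m}$ are given by Theorem \ref{theo:split} for $q=1$ and by Remark
\ref{rem:poisson} below for $q\ge2$. Recall the slopes $\sigma_\ell$ from \eqref{eq:s0} and
\eqref{eq:sl}, and note that $\sigma_\ell\le\sigma_0\le\frac45a$.

\begin{theo}\label{theo:stab}
For real numbers $\lambda\ge0$ and $c$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The map $H_m(V_{r-1};\F)\to H_m(V_r;\F)$ is an isomorphism for all
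$r\ge0$ and all $m<\lambda r-c$.
\item[\textup{(ii)}] We have $\lambda\le\sigma_\ell$ and $c\ge c_\ell(\lambda)$.
\end{enumerate}
Moreover, there are infinitely many $r$ for which the map is not surjective in degree
$m=\sigma_\ell r-c_\ell(\sigma_\ell)$.
\end{theo}

\noindent The earlier results fit in as follows.
\begin{itemize}
\item The range of \cite{BK}, and of \cite{Tran,Palmer,Latifi} before it, is the pair
$(\lambda,c)=(\frac12,0)$.
\item The rational range of \cite{BPWWY} for $q\ge2$ is the pair $(\frac b2,0)$. We always
have $\sigma_0>\frac b2$.
\item For $k=1$, which we have excluded, the ranges can be read off from \cite{CLM}. This is
the origin of the terms in \eqref{eq:sl} that depend on $\ell$. Ranges for configuration
spaces of manifolds at odd primes are due to Kupers and Miller \cite{KM} and, with slope
$1-\frac1\ell$ for surfaces, to Himes \cite{Himes}.
\end{itemize}
Our proof bounds the homology by a free bigraded algebra and inspects the slopes of its
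generators. This way of obtaining stability ranges is familiar from the work of Galatius,
Kupers and Randal-Williams \cite{GKRW}.

\begin{expl}
The calculations in §\ref{ssec:slope} give the following optimal ranges.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
$(p,q)$&$\ell$&$\sigma_\ell$&$c_\ell(\sigma_\ell)$\\\hline
arbitrary&$2$&$\frac12$&$0$\\
$(1,1)$&$\ne2$&$\frac23$&$\frac13\binom{2k-1}k$\\
$(0,2)$&$3$&$\frac23$&$\frac13$\\
$(0,2)$&$0$ or $\ge5$&$\frac45$&$\frac45$\\
$p$ even, $q$ odd&$0$&$\min\{\frac{a+b}2,\frac{2a}3\}$&$0$\\
$d\ge5$, $q\ne2$&odd&$2-\frac2\ell-\frac2{\ell^2}$&$1-\frac2\ell$
\end{tabular}
\end{center}
\end{expl}

The next lemma uses the transfer coproduct, which is classical for symmetric groups, see
\cite{Nakaoka}.

\begin{lem}\label{lem:bialg}
The ring $H_*(V;\F)$ is a connected graded-commutative bialgebra in which $x$ is primitive.
Multiplication by $x$ is injective on $H_*(V;R)$ for every commutative ring $R$.
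\end{lem}
\begin{proof}
Let $V''\to V$ be the covering in which each cluster is coloured red or blue. Separating the
colours gives a map $V''\to V\times V$, which is multiplicative up to homotopy. The covering
pulls back along the product $V\times V\to V$ to $V''\times V''$. So the transfer followed
by this map is a ring homomorphism $\psi\colon H_*(V;R)\to H_*(V\times V;R)$. It is clearly
coassociative and counital, and $\psi(x)=x\otimes1+1\otimes x$.

Projecting the first factor to $\pi_0V$ gives a ring homomorphism
$H_*(V;R)\to H_*(V;R)[t_1,t_2,\dots]$, with one variable for each cluster size. It is
injective, since setting all variables to zero is a left inverse. It sends $x$ to $t_k+x$,
which is not a zero divisor.
\end{proof}

Thus (i) says that $H_m(V_r,V_{r-1};\F)=0$ for $m<\lambda r-c$.

\begin{cor}
The linear ranges that hold with coefficients in $\Z$ are exactly those for $\F_2$. The
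ones that hold with coefficients in $\Z[\frac12]$ are exactly those for $\F_3$. The optimal
slope over $\Z[\frac12]$ is $\frac23$ for $d=2$, it is $1$ for $(p,q)=(2,1)$, and it is
$\frac{10}9$ in all other cases.
\end{cor}
\begin{proof}
The relative homology groups are finitely generated. By Lemma \ref{lem:bialg} and universal
coefficients, a range therefore holds over one of these rings if and only if it holds over
all prime fields to which the ring maps. Now $\sigma_2\le\sigma_3\le\sigma_\ell$ for
$\ell\ne2$. Moreover $c_\ell(\lambda)=0$ for $\lambda\le\frac12$ by Theorem \ref{theo:ord},
and $c_\ell(\lambda)\le c_3(\lambda)$ for $\lambda\le\frac{10}9$.
\end{proof}

\subsection{The rational slope}\label{ssec:slope}

\begin{rem}\label{rem:poisson}
Let $q\ge2$. Taking coinvariants under $\frS_k^w$ in Theorem \ref{theo:ord} identifies the
variables within each cluster. So $P_w$ has the following description. In the free rational
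Poisson algebra on $x_1,\dots,x_w$, take the span of those products of Lie words that
contain each variable exactly $k$ times and are connected. Here \emph{connected} means that
the variables cannot be divided into two non-empty sets such that each Lie word uses only
one of them. Then tensor with $\sgn^p$ and take $\frS_w$-coinvariants. Products with
$w-1+g$ brackets span the genus $g$ part $P^g_w$, which has degree $a(w-1)+bg$.

The \emph{shape} of a product is the multiset of the multidegrees of its Lie words. The span
above is a direct sum over shapes, and $\frS_w$ permutes the summands. When writing a
product we omit the Lie words of length one. We have
\[[v,v']=-(-1)^{(|v|+b)(|v'|+b)}[v',v],\qquad\text{so}\qquad[x_1,x_2]=(-1)^q[x_2,x_1].\]
\end{rem}

\begin{lem}\label{lem:small}
Let $q\ge2$.
\begin{enumerate}
\item The space $P_1$ is spanned by $x$ and, if $q$ is even, one class of degree $b$.
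\item For odd $d$ we have $P^0_2=0$ and $\dim P^0_3=1$.
\item For even $d$ we have $\dim P^0_2=1$, $P^0_3=0$, $\dim P^0_4=1$ and $P^0_5\ne0$.
\item We have $P^1_2\ne0$ and $P^1_3\ne0$. If $p$ is odd and $q$ is even, then $P^2_2\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
The free graded Lie algebra on one generator $x_1$ is spanned by $x_1$ and $[x_1,x_1]$. The
latter is non-zero exactly for even $q$, and it then has odd degree. This gives part 1.

In genus $0$ the shapes are hypertrees on $\{1,\dots,w\}$, with one hyperedge for each Lie
word of length at least $2$. All signs below include the twist by $\sgn^p$.
\begin{itemize}
\item On the single edge $[x_1,x_2]$, the transposition acts by $(-1)^d$.
\item A single hyperedge with $w\ge3$ vertices contributes nothing, because free graded Lie
algebras on one generator vanish in length $\ge3$.
\item On the path $[x_1,x_2][x_1,x_3]$, the transposition $(23)$ acts by $(-1)^{d-1}$. The
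same holds for the star with three edges.
\item On the path $[x_1,x_2][x_2,x_3][x_3,x_4]$, the flip $(14)(23)$ acts by
$(-1)^{3q}(-1)^{3b}=-1$.
\item Consider the hyperedge $\{1,2,3\}$ with a non-trivial path attached at the vertex $1$.
This shape occurs for all $w\ge4$, as $k\ge2$. Its stabiliser is generated by $(23)$, and
its summand is the two-dimensional irreducible representation of $\frS_3$. So it contributes
one dimension, whatever the twist.
\end{itemize}
This list contains all hypertrees with $2\le w\le4$, and parts 2 and 3 follow.

The products $[x_1,[x_1,x_2]]$ and $[x_1,[x_1,x_2]][x_2,x_3]$ are non-zero, and their shapes
have trivial stabiliser. For even $q$, the word $[[x_1,x_1],[x_2,x_2]]$ is non-zero, and
exchanging the variables acts on it by $-(-1)^p$. This proves part 4.
\end{proof}

\begin{rem}\label{rem:q1}
For $q=1$ we have $P_1=\Q x$, and $P_w$ is concentrated in degree $a(w-1)$. It is non-zero
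for all $w$: an order whose first and last element lie in the same cluster is irreducible,
and by Theorem \ref{theo:split} it gives an indecomposable class. There are
$\binom{2k-1}k-1$ irreducible partitions into two clusters of size $k$. For odd $p$, the
bracket $[x,x]$ adds one dimension, so that $n_{2,p}=\binom{2k-1}k$.
\end{rem}

\begin{prop}\label{prop:slope}
The minimum of $\frac mw$, over all $w\ge1$ and all even $m>0$ with $n_{w,m}\ne0$, is
$\sigma_0$.
\end{prop}
\begin{proof}
For $q=1$, Remark \ref{rem:q1} gives $\frac a2$ for even $p$ and $\frac{2a}3$ for odd $p$,
in agreement with \eqref{eq:s0}. Let $q\ge2$. We apply Lemma \ref{lem:small} to the degrees
$m=a(w-1)+bg$. Weight $1$ does not contribute.

Let $d$ be odd, so that $m\equiv bg\bmod2$. For $w\ge3$ the ratio is at least $\frac{2a}3$,
and $P^0_3$ attains this value. For $w=2$, the smallest genus that contributes is $1$ if
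$q$ is odd, and $2$ if $q$ is even.

Let $d$ be even. For $w\ge5$ the ratio is at least $\frac{4a}5$, and $P^0_5$ attains this
value. If $q$ is odd, then $w$ has to be odd, and the smallest contribution with $w=3$ is
$P^1_3$. If $q$ is even, then $w-1+g$ has to be even. This forces $g\ge1$ for $w=2$ and
$w=4$, and $g\ge2$ for $w=3$. As $a\ge b$, the smallest of these ratios is $\frac{a+b}2$,
attained by $P^1_2$.
\end{proof}

\subsection{The stability proof}

Put $P^\F\coloneqq\bigoplus_{[T]}H_*(G_T;L(T)\otimes\F)$, graded by weight and by total
degree. Its part of weight $1$ and degree $0$ is spanned by $x$, and $P^\Q=P$. We set
\[\caE\coloneqq\bigoplus_{j\ge0}H_*\bigl(\frS_j;(P^\F)^{\otimes j}\bigr).\]
By Remark \ref{rem:clm}, this is a free graded-commutative algebra with $x$ among its
generators.

\begin{lem}\label{lem:bound}
If $\caE/x\caE$ vanishes in weight $r$ and degree $m$, then $H_m(V_r,V_{r-1};\F)=0$.
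\end{lem}
\begin{proof}
We use coefficients in $\F$. By Theorem \ref{theo:ord}, the representation $H_*(\tV(T))$ is
a sum of representations induced from the stabilisers of groupings. These stabilisers are
products of wreath products $G_B\wr\frS_j$. Over a field we have
$H_*(G_B\wr\frS_j;L(B)^{\otimes j})\cong H_*(\frS_j;H_*(G_B;L(B))^{\otimes j})$. Shapiro's
lemma thus gives an isomorphism of algebras
\[\bigoplus_{[T]}H_*\bigl(G_T;H_*(\tV(T))\bigr)\cong\caE.\]
Let $T'\subset T$ be the tables of $V_{r-1}$ and $V_r$, where $r\ge1$; for $r=0$ omit $T'$.
The stabilisation lifts to a $G_{T'}$-equivariant map $\tV(T')\to\tV(T)$. The induced maps
\[H_s(G_{T'};H_t(\tV(T')))\to H_s(G_T;H_t(\tV(T)))\]
are given by multiplication by $x$ in $\caE$, so they are injective.

Filter the chain complexes of $\tV(T')$ and $\tV(T)$ by their canonical truncations and take
homotopy orbits. This gives a finite filtration of the mapping cone of the stabilisation.
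The homology of the $t$-th quotient in degree $s+t$ is the cokernel of the displayed map.
These cokernels are summands of $\caE/x\caE$, and the claim follows.
\end{proof}

\begin{rem}\label{rem:other}
If a table has $w$ clusters of size $k$ and at least one other cluster, then its summand of
$P^\F$ lies in degrees $m\ge aw\ge\sigma_\ell w$, by Theorem \ref{theo:ord}.
\end{rem}

\begin{lem}\label{lem:below}
Let $\ell$ be odd. Suppose that $P^\F$ is non-zero in weight $w$ and degree $m$, where
$m<\sigma_\ell w$ and $(w,m)\ne(1,0)$. Then its dimension there is $n_{w,m}$, the degree $m$
is odd, and $\sigma_\ell w-m\le1-\frac2\ell$. If $d\ge3$, then $(w,m)$ is $(1,1)$ or
$(2,3)$.
\end{lem}
\begin{proof}
By Remark \ref{rem:other}, only the table $T$ with $w$ clusters of size $k$ contributes.
Write $\sigma=\sigma_\ell$ and note that $\sigma<2-\frac2\ell$.

If $w=1$, then $m=1$ and $\sigma-1\le1-\frac2\ell$. The group
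$H_1(\frS_k;L(T)_0\otimes\F)$ vanishes, since $L(T)_0$ is the regular or the trivial
representation. The group $L(T)_1$ is zero unless $q=2$, in which case it is a transitive
permutation module. So the dimension is $n_{1,1}$.

If $w\ge2$, then $a(w-1)\le m<\sigma w$, and we distinguish three cases.
\begin{itemize}
\item For $a\ge3$ this forces $(a,w,m)=(3,2,3)$, and $2\sigma-3\le1-\frac2\ell$.
\item For $a=2$ we have $\sigma\le\frac43$, which forces $(w,m)=(2,2)$.
\item For $a=1$ we have $\sigma\le1-\frac1\ell$. This forces $m=w-1$ and $w<\ell$, and
$\sigma w-m\le1-\frac w\ell\le1-\frac2\ell$.
\end{itemize}
In each case $w<\ell$ and $m=a(w-1)$ is the lowest possible degree. The space in question is
therefore $(L(T)_m)_{G_T}\otimes\F$. By Lemma \ref{lem:torsionfree}, and since $w!$ is
invertible in $\F$, its dimension is $n_{w,m}$. As $m<\sigma_0w$, Proposition
\ref{prop:slope} shows that $m$ is odd. In particular the case $a=2$ does not occur.
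\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stab}, \textup{(ii)$\Rightarrow$(i)}]
Let $\lambda\le\sigma_\ell$. Define the \emph{defect} of a class of weight $w$ and degree $m$
as $\delta\coloneqq\lambda w-m$; it is additive under products. By Lemma \ref{lem:bound}, we
have to show that each non-zero monomial in the generators of $\caE$ other than $x$ has
defect at most $c_\ell(\lambda)$. By Remark \ref{rem:other}, a basis element of $P^\F$ with
positive defect involves only clusters of size $k$. It has $w\le4$, because
$a(w-1)\le m<\frac45aw$. By \eqref{eq:op}, an operation changes the defect from $\delta$ to
$\ell\delta-i(\ell-1)+\varepsilon$.

Let $\ell=0$. By Proposition \ref{prop:slope}, all generators of positive defect other than
$x$ have odd degree. Each occurs at most once in a non-zero monomial, and their defects add
up to $c_0(\lambda)$.

Let $\ell=2$. A basis element of $P^\F$ other than $x$ has $m\ge\frac w2$, hence
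$\delta\le0$, and $x$ has $\delta\le\frac12$. An operation turns a defect $\delta\le\frac12$
into one that is at most $2\delta-1\le0$. So no generator other than $x$ has positive
defect.

Let $\ell$ be odd. An operation turns a defect $\delta\le1-\frac2\ell$ into one that is at
most $\ell\delta-(\ell-2)\le0$. By Lemma \ref{lem:below}, this applies to all basis elements
other than $x$. On $x$, the index $i$ is even. The pair $(i,\varepsilon)=(2,1)$ gives the
class $\beta Q^1x$, of odd degree and of defect $\lambda\ell-2\ell+3$. This is at most
$1-\frac2\ell$, because $\lambda\le2-\frac2\ell-\frac2{\ell^2}$. Every other operation on $x$
gives a defect of at most $\lambda\ell-2\ell+2<0$. So, apart from $x$, the generators of
positive defect are the basis elements from Lemma \ref{lem:below} with $m<\lambda w$, and
possibly $\beta Q^1x$. They all have odd degree, and their defects add up to
$c_\ell(\lambda)$.
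\end{proof}

\subsection{Optimality}

Adding and forgetting the clusters of $K$ exhibits $V^k_r$ as a homotopy retract of $V_r$,
compatibly with stabilisation. So it suffices to produce unstable classes when $K$ is empty.
We put
\[\bH\coloneqq H_*(V^k;\F)/(x)=\bigoplus_rH_*(V^k_r,V^k_{r-1};\F).\]
By Lemma \ref{lem:bialg}, this is a graded-commutative bialgebra that is equal to $\F$ in
weight $0$.

\begin{lem}\label{lem:product}
Let $\ell\ne2$. Suppose that $z_1,\dots,z_n\in\bH$ are homogeneous of odd degree and linearly
independent modulo decomposables, and that $y\in\bH$ is homogeneous and not nilpotent. Then
$z_1\cdots z_ny^j\ne0$ for all $j\ge0$.
\end{lem}
\begin{proof}
Choose homogeneous functionals $f_i$ on $\bH$ that vanish on $1$ and on decomposables and
are dual to the $z_i$. Then $\partial_i\coloneqq(f_i\otimes\id)\psi$ is an odd derivation.
The element $\partial_iz_{i'}$ has even degree. It is zero if $z_{i'}$ has smaller weight
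than $z_i$, and it is $f_i(z_{i'})$ if the weights agree. So $\det(\partial_iz_{i'})=1$.

Let $J$ be the ideal generated by the classes of odd degree. Expand
$\partial_n\cdots\partial_1(z_1\cdots z_ny^j)$ by the Leibniz rule. A term lies in $J$ unless
each $z_i$ is differentiated, and then each is differentiated exactly once. Modulo $J$, the
result is thus $\pm\det(\partial_iz_{i'})\,y^j=\pm y^j$. This does not lie in $J$, as all
elements of $J$ are nilpotent.
\end{proof}

\begin{lem}\label{lem:detect}
In the following cases $\bH$ contains a non-nilpotent class $y$ of the given weight and
degree.
\begin{enumerate}
\item For $\ell=2$, in weight $2$ and degree $1$.
\item For odd $\ell$ and $d\ge3$, in weight $\ell^2$ and degree $2\ell^2-2\ell-2$. In this
case there is also an indecomposable class $u$ of weight $\ell$ and degree $2\ell-3$.
\item For $\ell=3$ and $(p,q)=(0,2)$, in weight $6$ and degree $4$.
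\end{enumerate}
\end{lem}
\begin{proof}
The covering that orders the clusters is classified by a map $V^k_r\to B\frS_r$. These maps
induce a ring homomorphism $\bH\to\bigoplus_rH_*(\frS_r;\F)/(x_0)$. Inserting a fixed cluster
into each little cube gives a map $C_r(\R^d)\simeq\scC_d(r)/\frS_r\to V^k_r$, and its
composite with the classifying map is the standard map $C_r(\R^d)\to B\frS_r$. So parts 1
and 2 follow from part 3 of Remark \ref{rem:clm}.

For part 3, let $V'\to V^k$ be the covering in which one point of each cluster is marked,
and let $V'\to C(\R^2)$ forget the unmarked points. Both are maps of $\scC_2$-algebras, and
the covering pulls back along $\scC_2(j)\times(V^k)^j\to V^k$ to $\scC_2(j)\times(V')^j$. The
transfer on singular chains, which sends a simplex to the sum of its lifts, commutes with
the shuffle map. Composing it with the forgetful map therefore gives a map of algebras over
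the integral chains on $\scC_2$. We obtain a weight-preserving ring homomorphism
\[\Theta\colon H_*(V^k;\F)\to H_*(C(\R^2);\F)\]
that commutes with $\xi$ and $\beta$ and satisfies $\Theta(x)=kx_0$.

Let $\tau\in H_1(V^k_2)$ be the loop in which one point of the first cluster winds once
around one point of the second cluster, and all other winding numbers are zero. It lifts to
$k^2$ loops in $V'$. In $C_2(\R^2)$, one of them represents $\pm[x_0,x_0]$ and the others
are null-homologous. Hence $y\coloneqq\beta\xi\tau$ is mapped to $\pm\beta\xi[x_0,x_0]$.
By part 4 of Remark \ref{rem:clm}, this is not nilpotent modulo $x_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:stab}]
We show that for each $\lambda\le\sigma_\ell$ there is a non-zero class in $\bH$ of defect
$c_\ell(\lambda)$, and that for $\lambda=\sigma_\ell$ there are such classes in infinitely
many weights. This proves the last sentence of the theorem. It also proves
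(i)$\Rightarrow$(ii): the first statement rules out $c<c_\ell(\lambda)$, and the second
rules out $\lambda>\sigma_\ell$.

\emph{Let $\ell=0$.} By Theorem \ref{theo:rat}, the algebra $\bH$ is free on
$\bigoplus_wP_w$ modulo $x$. Take the product of all odd generators of positive defect. For
$\lambda=\sigma_0$, multiply it by the powers of an even generator of defect $0$, which
exists by Proposition \ref{prop:slope}.

\emph{Let $\ell=2$.} Take $1$, and for $\lambda=\frac12$ the powers of the class $y$ from
Lemma \ref{lem:detect}.

\emph{Let $\ell$ be odd and $\sigma_\ell=\sigma_0$.} By \eqref{eq:s0} we have $\sigma_0\ge2$
for $d\ge4$, so $d\le3$. Then either $\sigma_0\le1$, or $\sigma_0=\frac43$ and $\ell\ge5$. In
both cases $\lambda\ell-2\ell+3\le0$, so $c_\ell(\lambda)=c_0(\lambda)$. By universal
coefficients, the dimension of $\bH$ in each bidegree is at least its rational dimension.
The claim thus follows from the case $\ell=0$.

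\emph{Let $\ell$ be odd and $\sigma_\ell<\sigma_0$.} Then $d\ge3$, or $\ell=3$ and
$(p,q)=(0,2)$. Lemma \ref{lem:detect} provides a non-nilpotent class $y$ whose degree is
$\sigma_\ell$ times its weight. The pairs $(w,m)$ that contribute to $c_\ell(\lambda)$ are
among $(1,1)$ and $(2,3)$ for $d\ge3$, by Lemma \ref{lem:below}. For $d=2$, only $(2,1)$ can
contribute. In each of these bidegrees $\bH$ has dimension at least $n_{w,m}$, again by
universal coefficients.

These bidegrees contain no non-zero decomposables. Indeed, the weight $1$ part of $\bH$ is
the reduced homology of $C_k(\R^q)$. It vanishes in degree $1$ for $q\ne2$, and in degree $2$
for $q=2$. Choose $n_{w,m}$ independent classes in each contributing bidegree. If
$\lambda\ell-2\ell+3>0$, which forces $d\ge3$, add the class $u$ from Lemma
\ref{lem:detect}. We obtain odd classes $z_1,\dots,z_n$ that are independent modulo
decomposables and whose defects add up to $c_\ell(\lambda)$. By Lemma \ref{lem:product}, all
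products $z_1\cdots z_ny^j$ are non-zero. They have defect $c_\ell(\lambda)$ for $j=0$, and
for all $j$ if $\lambda=\sigma_\ell$.
\end{proof}

\begin{outl}
\begin{enumerate}
\item For $q\ge2$ the groups $H_*(V_K;\F_\ell)$ remain unknown in general. By Theorem
\ref{theo:rat}, they cannot always be described by a free $E_d$-algebra as in Theorem
\ref{theo:split}.
\item Let $\nu(r)$ be the lowest degree in which $H_*(V^k_r,V^k_{r-1};\F)$ is non-zero.
Theorem \ref{theo:stab} determines the lower convex envelope of the function $\nu$. For
$q=1$ or $\ell=0$, its individual values follow from Theorems \ref{theo:split} and
\ref{theo:rat}. For $q\ge2$ and odd $\ell$ we have not determined all of them.
\end{enumerate}
\end{outl}

\end{document}
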